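# A short proof of the large deviation principle for interference in the Ginibre network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torrisi and Leonardi established large deviation principles for the interference in a $\beta$-Ginibre network with bounded or Weibull superexponential fading. We give a short, elementary proof of both, in full generality, starting from the joint intensities that define the process. One Cauchy–Binet expansion gives the probability that a set contains many nodes. A convexity inequality and a one-variable minimization then give the rate function.

## 1. The theorem and its background

The Ginibre process is the determinantal point process on $\mathbb C$ with kernel $e^{z\bar w}$ with respect to the measure $\pi^{-1}e^{-|z|^2}dz$. For $0<\beta\le1$, the $\beta$-Ginibre process is obtained by keeping each point independently with probability $\beta$ and scaling by $\sqrt\beta$. Thinning multiplies the $n$-th joint intensity by $\beta^n$, and the Jacobian of the scaling cancels this factor. So the joint intensities with respect to Lebesgue measure are

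$$
\rho_n(z_1,\dots,z_n)=\pi^{-n}\,e^{-\sum_i|z_i|^2/\beta}\,\det\big[e^{z_i\bar z_j/\beta}\big]_{i,j=1}^n. \tag{1}
$$

Let $\{X_i\}$ be the reduced Palm version of this stationary process at the origin, and let $N(D)$ be the number of $X_i$ in $D$. The joint intensities of a reduced Palm version are $\rho_{n+1}(0,\cdot)/\rho_1(0)$. This is a general consequence of the definition of Palm measures [CMW, §§3.3, 4.2]. Thus

$$
\mathbb E\binom{N(D)}{n}=\frac{\pi}{n!}\int_{D^n}\rho_{n+1}(0,z_1,\dots,z_n)\,dz_1\cdots dz_n. \tag{2}
$$

Formulas (1) and (2) are all that we use about the point process.

Fix $R>0$, $\alpha>2$, a point $y$, and a bounded measurable set $\Lambda$ with $y$ in its interior. Let $Z,Z_1,Z_2,\dots$ be i.i.d. nonnegative fading variables, independent of $\{X_i\}$, and put $\bar F(z)=\mathbb P(Z>z)$. The interference at $y$ is

$$
I=\sum_{i:\,X_i\in\Lambda}Z_i\,\max\{R,|y-X_i|\}^{-\alpha}.
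$$

**Theorem 1** (Torrisi and Leonardi [TL, Theorems 5.1 and 6.1]). *Let $0<\beta\le 1$, and assume one of the following.*

*(a) $Z$ has essential supremum $B\in(0,\infty)$. In this case put $p=2$, $q=1$ and $A=1/(2B^2)$.*

*(b) $-\log\bar F(z)\sim cz^\gamma$ as $z\to\infty$, where $c>0$ and $\gamma>1$. In this case put*

$$
p=\frac{2\gamma}{\gamma+1},\qquad q=\frac{\gamma-1}{\gamma+1},\qquad A=\frac12\Big(\frac{\gamma}{\gamma-1}\Big)^{q}\big(c(\gamma+1)\big)^{2/(\gamma+1)}.
$$

*Then, as $\varepsilon\to0$, the family $\varepsilon I$ obeys a large deviation principle (LDP) on $[0,\infty)$ with speed $\varepsilon^{-p}\log^q(1/\varepsilon)$ and good rate function $x\mapsto A(R^\alpha x)^p$.*

### Previous work

The Poisson analogue of Theorem 1 is due to Ganesh and Torrisi [GT]. The only earlier proof of Theorem 1 that I know is the one in [TL]. It uses:

- Goldman's coupling of the process with its Palm version [Go];
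- Kostlan's description of the moduli of the Ginibre points [Ko];
- Krishnapur's estimate $\exp\{-(\frac12+o(1))n^2\log n\}$ for the probability that a disc contains at least $n$ Ginibre points [Kr], which [TL] extend to the thinned and Palm processes;
- the spectral formula for the Laplace transform of the number of points, and the explicit eigenvalues on a disc;
- the asymptotics of the Laplace transform of $Z$, from [GT].

The upper bound in case (b) then requires a long argument to interchange a limit and a series. In the arXiv version that step is incorrect (see Appendix B).

### What is new

The contribution is the proof, which is complete in Sections 2 and 3 and uses none of the five ingredients above. There are two simplifications.

1. Both bounds on $\mathbb P(N(D)\ge n)$ are read off from the binomial moments (2). Thinning, Palm conditioning and the shape of $D$ need no separate treatment.
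2. In case (b) we apply Markov's inequality to $\exp(b\sum Z_i^\gamma)$ for each fixed number of nodes. The upper and lower bounds then lead to the same elementary minimization.

The individual devices are classical. Bufetov [Bu] uses factorial moments to bound overcrowding probabilities of determinantal processes from above. Jensen's inequality is a standard way to bound Vandermonde integrals from below in random matrix theory. The convexity bound for Weibull sums appears in [AHLT, §5].

Appendix A treats the remaining results of [TL], on exponential and subexponential fading, which do not involve the Ginibre structure. Neither appendix is needed for Theorem 1.

## 2. The probability of many nodes

**Lemma 2.** *Let $D$ be a bounded measurable set of positive area, and let $N=N(D)$. Then*

$$
\log\mathbb P(N\ge n)=-\tfrac12n^2\log n+O(n^2),\qquad n\ge1,
$$

*where the implied constant depends only on $D$ and $\beta$.*

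*Proof.* We first prove the same estimate for $\mu_n=\mathbb E\binom Nn$. Let $U_0=0$, and let $U_1,\dots,U_n$ be independent and uniform on $D/\sqrt\beta$. In (1) and (2), the factors $\pi^n$ and $n!$, the Gaussian weight and the volume of $D^n$ are all $e^{O(n^2)}$. Hence

$$
\mu_n=e^{O(n^2)}\,\mathbb E G,\qquad G=\det\big[e^{U_i\bar U_j}\big]_{i,j=0}^n .
$$

Apply the Cauchy–Binet formula to the partial sums of $e^{u\bar v}=\sum_k u^k\bar v^k/k!$ and pass to the limit. With $0^0=1$, this gives

$$
G=\sum_{0\le k_0<\dots<k_n}\frac{\big|\det[U_i^{k_j}]_{i,j=0}^n\big|^2}{k_0!\cdots k_n!}. \tag{3}
$$

Put $H_n=0!\,1!\cdots n!$. We claim that $\mathbb EG=e^{O(n^2)}/H_n$.

For the upper bound, choose $a$ with $|u|^2\le a$ on $D/\sqrt\beta$. The numerator in (3) is at most $(n+1)!^2a^{k_0+\dots+k_n}$. Also $k_j\ge j$, and $\sum_{k\ge j}a^k/k!\le e^aa^j/j!$. Therefore

$$
G\le (n+1)!^2\prod_{j=0}^n\frac{e^aa^j}{j!}=\frac{e^{O(n^2)}}{H_n}.
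$$

For the lower bound, keep only the term $k_j=j$ in (3), whose determinant is a Vandermonde determinant. By Jensen's inequality,

$$
H_n\,\mathbb EG\ \ge\ \mathbb E\prod_{i<j}|U_i-U_j|^2\ \ge\ \exp\Big(2\sum_{i<j}\mathbb E\log|U_i-U_j|\Big)=e^{O(n^2)}.
$$

Indeed, each expectation in the sum equals $\mathbb E\log|U_1|$ or $\mathbb E\log|U_1-U_2|$. Both are finite because $\log|z|$ is locally integrable.

This proves the claim. Since $\log j!=j\log j+O(j)$, we have $\log H_n=\frac12n^2\log n+O(n^2)$, and so

$$
\log\mu_n=-\tfrac12n^2\log n+O(n^2). \tag{4}
$$

To pass from moments to probabilities, note that

$$
\mathbf 1_{\{N\ge n\}}\le\binom Nn\le 8^n\,\mathbf 1_{\{N\ge n\}}+\binom N{2n}.
$$

The second inequality holds because $\binom Nn\le2^N\le8^n$ when $n\le N\le3n$, and $\binom Nn\le\binom N{2n}$ when $N\ge3n$. Taking expectations,

$$
8^{-n}(\mu_n-\mu_{2n})\le\mathbb P(N\ge n)\le\mu_n .
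$$

By (4), $\mu_{2n}=o(\mu_n)$. This proves the lemma for large $n$. In particular $\mathbb P(N\ge n)>0$ for every $n$, so the remaining values of $n$ are absorbed in the constant. ∎

## 3. Proof of Theorem 1

### Step 1. Reduction to a random sum

Put $S(D)=\sum_{i:\,X_i\in D}Z_i$ and $D_0=\{z\in\Lambda:|z-y|\le R\}$. Then

$$
S(D_0)\le R^\alpha I\le S(\Lambda). \tag{5}
$$

Let $D$ be either $D_0$ or $\Lambda$, and write $S=S(D)$ and $N=N(D)$. Lemma 2 applies to both sets. In Steps 2 and 3 we show that

$$
-\log\mathbb P(S>t)\sim A\,t^p\log^qt\qquad(t\to\infty). \tag{6}
$$

Given $N=n$, the variable $S$ has the law of $S_n=Z_1+\dots+Z_n$. It exceeds $t$ if there are at least $n$ terms and each of the first $n$ exceeds $t/n$. So, for every $n\ge1$,

$$
\mathbb P(S>t)\ge\mathbb P(N\ge n)\,\bar F(t/n)^n. \tag{7}
$$

### Step 2. Bounded fading

Let $0<b<B$, so that $\bar F(b)>0$. By (7) and the bound $S\le BN$,

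$$
\mathbb P\big(N\ge\lceil t/b\rceil\big)\,\bar F(b)^{\lceil t/b\rceil}\le\mathbb P(S>t)\le\mathbb P\big(N\ge\lceil t/B\rceil\big).
$$

By Lemma 2, the logarithms of the outer terms are asymptotic to $-t^2\log t/(2b^2)$ and $-t^2\log t/(2B^2)$ respectively. Letting $b\uparrow B$ gives (6).

### Step 3. Weibull fading

Define $m=m(t)>1$ and $w=w(t)$ by

$$
w=m^2\log m=t^\gamma m^{1-\gamma}.
$$

That is, $m^{\gamma+1}\log m=t^\gamma$. Hence $\log m\sim\frac{\gamma}{\gamma+1}\log t$, both $m$ and $t/m$ tend to infinity, and $w=t^p\log^qm$. For $b>0$ put

$$
J(b)=\min_{u>0}\Big(\frac{u^2}2+b\,u^{1-\gamma}\Big)=\frac{\gamma+1}{2(\gamma-1)}\big(b(\gamma-1)\big)^{2/(\gamma+1)}.
$$

The minimum is attained where $u^{\gamma+1}=b(\gamma-1)$. Using $2/(\gamma+1)=1-q$, we get $J(c)\big(\frac\gamma{\gamma+1}\big)^q=A$. So (6) says that $-\log\mathbb P(S>t)\sim J(c)\,w$.

*Lower bound.* Let $u$ be the minimizer for $J(c)$, and take $n=\lceil um\rceil$ in (7). By Lemma 2 and the assumption on $\bar F$,

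$$
-\log\mathbb P(N\ge n)\sim\tfrac12u^2w,\qquad -n\log\bar F(t/n)\sim c\,t^\gamma n^{1-\gamma}\sim c\,u^{1-\gamma}w.
$$

Hence $\log\mathbb P(S>t)\ge-(J(c)+o(1))\,w$.

*Upper bound.* Fix $0<b<c$. The assumption on $\bar F$ gives $M:=\mathbb Ee^{bZ^\gamma}<\infty$. By convexity, $S_n>t$ implies $\sum_{i\le n}Z_i^\gamma>t^\gamma n^{1-\gamma}$. Markov's inequality therefore gives

$$
\mathbb P(S_n>t)\le M^n\exp(-b\,t^\gamma n^{1-\gamma}).
$$

By Lemma 2, there is a constant $C$ such that $\mathbb P(N=n)M^n\le2^{-n}\exp(Cn^2-\frac12n^2\log n)$ for all $n\ge1$. Writing $n=um$, now with $u$ depending on $n$ and $t$, we obtain

$$
\begin{aligned}
\mathbb P(N=n)\,\mathbb P(S_n>t)
&\le2^{-n}\exp\Big\{m^2u^2\big(C-\tfrac12\log u\big)-w\big(\tfrac12u^2+b\,u^{1-\gamma}\big)\Big\}\\
&\le2^{-n}\exp\{C'm^2-J(b)\,w\},
\end{aligned}
$$

where $C'=\sup_{u>0}u^2(C-\frac12\log u)<\infty$. Sum over $n\ge1$ and use $m^2=o(w)$ to get $\log\mathbb P(S>t)\le-(J(b)+o(1))\,w$. Letting $b\uparrow c$ proves (6).

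### Step 4. From the tail to the LDP

This step is standard. Put $v_\varepsilon=\varepsilon^{-p}\log^q(1/\varepsilon)$ and $\Phi(x)=A(R^\alpha x)^p$. By (5) and (6),

$$
v_\varepsilon^{-1}\log\mathbb P(\varepsilon I>x)\to-\Phi(x)\qquad\text{for every }x>0. \tag{8}
$$

The function $\Phi$ is continuous, strictly increasing and unbounded, with $\Phi(0)=0$. In particular it is a good rate function.

A closed set with minimum $a>0$ lies in $(x,\infty)$ for every $0<x<a$. Applying (8) and letting $x\uparrow a$ gives the LDP upper bound. For a closed set that is empty or contains $0$, the bound is trivial.

An open set containing a point $x>0$ contains some interval $(x,x']$. By (8), $\mathbb P(\varepsilon I>x')=o(\mathbb P(\varepsilon I>x))$, so

$$
v_\varepsilon^{-1}\log\mathbb P(x<\varepsilon I\le x')\to-\Phi(x).
$$

An open set containing $0$ has probability tending to $1$, since $I<\infty$ almost surely. This gives the LDP lower bound and completes the proof of Theorem 1. ∎

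## Appendix A. Exponential and subexponential fading

Here the arguments are essentially those of [TL, §7], except that we also prove the estimate for random sums that they cite.

Let $\{X_i\}$ be any point process with $\mathbb P(N(D_0)\ge1)>0$. This condition is used implicitly in [TL], and some such condition is needed to exclude $I=0$. Write $N=N(\Lambda)$ and $h=-\log\bar F$. By Lemma 2, the $\beta$-Ginibre model satisfies all the hypotheses on the nodes in this appendix.

**Proposition 3.** *Assume one of the following.*

*(a) $h(z)\sim cz$ with $c>0$, and $\mathbb Ee^{\theta N}<\infty$ for all $\theta>0$.*

*(b) $Z$ is subexponential, that is, $\bar F>0$ and $\mathbb P(S_2>t)\sim2\bar F(t)$. Also $\mathbb Ee^{\theta N}<\infty$ for some $\theta>0$.*

*Then $-\log\mathbb P(I>t)\sim h(R^\alpha t)$ as $t\to\infty$.*

*Proof.* By (5) and (7) with $n=1$, we have $\mathbb P(R^\alpha I>t)\ge\mathbb P(N(D_0)\ge1)\bar F(t)$. It remains to bound $\mathbb P(S(\Lambda)>t)$ from above.

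(a) For $0<b<c$, Markov's inequality gives $\mathbb P(S(\Lambda)>t)\le e^{-bt}\,\mathbb E[(\mathbb Ee^{bZ})^N]$, and the expectation is finite. Let $b\uparrow c$.

(b) We use Kesten's classical argument. Let $F$ be the law of $Z$, and choose $T$ such that, for $t\ge T$,

$$
\int_{[0,t]}\bar F(t-z)\,F(dz)=\mathbb P(S_2>t)-\bar F(t)\le e^\theta\bar F(t).
$$

Put $a_n=\sup_{t\ge0}\mathbb P(S_n>t)/\bar F(t)$, so that $a_1=1$. For $t<T$ the ratio is at most $1/\bar F(T)$. For $t\ge T$, conditioning on $Z_{n+1}$ gives $\mathbb P(S_{n+1}>t)\le(1+e^\theta a_n)\bar F(t)$. Hence $a_{n+1}\le1/\bar F(T)+e^\theta a_n$, and so $a_n=O(e^{\theta n})$. Averaging over $N$ gives $\mathbb P(S(\Lambda)>t)=O(\bar F(t))$. ∎

In case (a), Step 4 now gives the LDP with speed $1/\varepsilon$ and rate $cR^\alpha x$, which is [TL, Theorem 7.1].

In case (b), suppose also that $h(\sigma t)/h(t)\to\sigma^\gamma$ for all $\sigma>0$, where $\gamma\ge0$. Then $-\log\mathbb P(I>t)\sim R^{\alpha\gamma}h(t)$, which is the tail estimate of [TL, Corollary 7.8]. If $\gamma>0$, Step 4 gives the LDP with speed $h(1/\varepsilon)$ and rate $(R^\alpha x)^\gamma$, which is [TL, Theorem 7.5].

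**The endpoint $\gamma=0$.** Theorem 7.5 of [TL] also asserts an LDP for $\gamma=0$, with rate $1$ on $(0,\infty)$. The tail estimate holds there, as just shown, but the LDP can fail.

Take $\bar F(z)=1/\log(e+z)$, for which $\gamma=0$. This law is subexponential, because $2\bar F(t)-\bar F(t)^2\le\mathbb P(S_2>t)\le2\bar F(t/2)$.

Condition on the nodes, with $1\le N=n\le\sqrt t$, and write $I=\sum_{i\le n}\ell_iZ_i$, where $0<\ell_i\le R^{-\alpha}$. If $t<I<2t$, then some $\ell_iZ_i$ lies in $(t/n,2t)$. For a given $i$, put $s=t/(n\ell_i)\ge R^\alpha\sqrt t$. The probability that $\ell_iZ_i$ lies in this interval is

$$
\bar F(s)-\bar F(2ns)\le\frac{\log(2n)}{\log^2(e+s)}.
$$

Since $N$ has an exponential moment, a union bound gives $\mathbb P(t<I<2t)=O(\log^{-2}t)$. The LDP lower bound for the open set $(1,2)$ would require this probability to be at least $(\log t)^{-1-o(1)}$.

## Appendix B. The original Weibull upper bound

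Step 4 of the proof of [TL, Lemma 6.2] asserts that a certain upper bound for $\log\mathbb Ee^{sN}$ is $o(v_\varepsilon)$. There $N$ counts the nodes in a disc, and $s$ is of order $(\varepsilon^{-1}\log\varepsilon^{-1})^{\gamma/(\gamma+1)}$. However, Lemma 2 with $n=\lfloor s/\log s\rfloor$ gives

$$
\log\mathbb Ee^{sN}\ge sn+\log\mathbb P(N\ge n)=\Big(\frac12+o(1)\Big)\frac{s^2}{\log s},
$$

which is of order $v_\varepsilon$. So that assertion cannot hold. Section 3 shows that the theorem, including its constant, is nevertheless correct.

All numbering and comments concerning [TL] refer to the arXiv version. I have not compared it with the journal version.
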